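\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{{\mathbb S}^m}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Sharp stability in the Gauss image problem}
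\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }Convex bodies, Gauss image problem, Aleksandrov's problem, Stability, Optimal mass transport.}

\begin{abstract}
By a theorem of Aleksandrov, a convex body is determined up to dilation by its integral Gauss curvature. We prove that the body depends on its curvature in a Lipschitz way, with no regularity assumption, and we find the optimal H\"older exponent for the Hausdorff distance. The latter estimate extends to the Gauss image problem for densities bounded above and below on Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq 2$ and let $\sigma$ be the uniform probability measure on $\S$. A \emph{convex body} is a compact convex set $K\subset\R^{m+1}$ with the origin in its interior. We write $h_K$ and $\rho_K$ for its support and radial functions. Let $\Gamma_K$ be the set of pairs $(n,x)\in\S\times\S$ such that $n$ is an outer normal to $K$ at $\rho_K(x)x$. For almost every $n$ there is exactly one such $x$, denoted by $T_K(n)$. Given an absolutely continuous probability measure $\lambda$, the \emph{Gauss image measure} of $K$ is
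\[
\mu_K=(T_K)_\sharp\lambda .
\]
The Gauss image problem consists in recovering $K$ from $\lambda$ and $\mu_K$. When $\lambda=\sigma$, the measure $\mu_K$ is the integral Gauss curvature of $K$, and this is Aleksandrov's problem.

Existence and uniqueness are by now well understood. Aleksandrov \cite{Al} settled the case $\lambda=\sigma$, which Oliker \cite{Ol} and Bertrand \cite{Be16} later related to optimal mass transport. General $\lambda$ were treated in \cite{Be16} and by B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ}. Semenov \cite{Se1,Se2} and Bertrand \cite{Be23} then obtained existence under the weak Aleksandrov condition, and uniqueness results on the support of $\lambda$.

These results are qualitative. They do not say how close two bodies must be when their measures are close. In this paper we answer this question, with optimal exponents, for arbitrary convex bodies.

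\begin{defi}
For $\Lambda\geq1$, let $\K_\Lambda$ be the set of convex bodies $K$ such that $\langle n,x\rangle\geq1/\Lambda$ on $\Gamma_K$. For $1\leq p\leq\infty$, set
\[
D_p(K,L)=\inf_{c\in\R}\Big\|\log\frac{h_L}{h_K}-c\Big\|_{L^p(\sigma)} .
\]
\end{defi}

\begin{remark}
The class $\K_\Lambda$ contains every body with $\max\rho_K\leq\Lambda\min\rho_K$. For bodies of $\K_\Lambda$ with $\max\rho_K=1$, the quantity $D_p(K,L)$ is comparable to the usual $L^p$ distance \cite{Vi} from $K$ to the closest dilate of $L$. In particular, $D_\infty$ corresponds to the Hausdorff distance.
\end{remark}

\begin{defi}
A probability measure $\lambda$ is of \emph{convex type} if $\lambda=\chi^{-(m+1)}\sigma$, where $\chi$ is smooth and positive and $\nabla^2\chi+\chi I$ is positive definite.
\end{defi}

Such measures are the radial projections of the normalised volume of smooth convex bodies with positive curvature. The uniform measure is one of them.

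We write $d_P$ for the L\'evy--Prokhorov distance and $W_1$, $W_2$ for the Wasserstein distances on $\S$, and we set $m'=m/(m-1)$. Our main result is the following.

\begin{thm}\label{main}
Let $\lambda$ be of convex type, for instance $\lambda=\sigma$, and let $K,L\in\K_\Lambda$. Then
\begin{enumerate}[(i)]
\item $D_2(K,L)\leq C\,W_2(\mu_K,\mu_L)$;
\item $D_p(K,L)\leq C\,d_P(\mu_K,\mu_L)$ for $1\leq p<m'$, and
\[
D_p(K,L)\leq C\,d_P(\mu_K,\mu_L)^{\frac1m+\frac1p}\qquad\text{for } m'<p\leq\infty ;
\]
\item $D_1(K,L)\leq C\,W_1(\mu_K,\mu_L)^{2/3}$.
\end{enumerate}
The constants depend only on $m$, $\lambda$, $\Lambda$ and $p$. For $\lambda=\sigma$, the exponents in (i) and (ii) are optimal, and so is the exponent in (iii) when $m\geq3$.
\end{thm}

When the measures are close, it is enough to assume that $K\in\K_\Lambda$, see Lemma \ref{lem-apriori}. As an illustration of (i), take a partition of $\S$ of small mesh $\delta$ and concentrate the $\mu_K$-mass of each cell at one of its points. The polytope that solves the problem for this discrete measure is then at $D_2$-distance $O(\delta)$ from $K$, however singular $K$ may be.

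For the Hausdorff distance we need much less from $\lambda$, and both measures may be perturbed. We say that $L$ \emph{solves the problem for} a pair of probability measures $(\lambda',\mu')$ if some coupling of $\lambda'$ and $\mu'$ is concentrated on $\Gamma_L$. For absolutely continuous $\lambda'$ this means $\mu'=(T_L)_\sharp\lambda'$, but $\lambda'$ may also be discrete.

\begin{thm}\label{main2}
Let $\Omega$ be $\S$ or a connected open subset with Lipschitz boundary. Let $\lambda$ be a probability measure with $\Lambda^{-1}\sigma|_\Omega\leq\lambda\leq\Lambda\,\sigma|_\Omega$. Let $K,L\in\K_\Lambda$, and assume that $L$ solves the problem for $(\lambda',\mu')$. Then
\begin{equation}\label{eq-main2}
\osc_\Omega\,\log\frac{h_L}{h_K}\leq C\big(d_P(\lambda,\lambda')+d_P(\mu_K,\mu')\big)^{1/m}.
\end{equation}
If $\Omega=\S$ and $w=W_1(\mu_K,\mu_L)>0$, then also
\begin{equation}\label{eq-main3}
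D_\infty(K,L)\leq C\,w^{1/m}\log(2+1/w).
\end{equation}
The constants depend only on $\Omega$ and $\Lambda$. In both estimates the exponent $1/m$ is optimal.
\end{thm}

\begin{remark}
Three borderline questions are left open. We do not know whether the logarithm in \eqref{eq-main3} can be removed, nor whether $2/3$ is optimal when $m=2$. For $p=m'$ we prove only the weak type form \eqref{eq-weak} of (ii).
\end{remark}

To our knowledge, the only earlier stability estimate for Aleksandrov's problem is due to Gallou\"et, M\'erigot and Thibert \cite{GMT}. It concerns transport plans and requires one of the two bodies to be regular. More is known for Minkowski's problem. There, Hug and Schneider \cite{HS} obtained the exponent $1/(m+1)$ for the Hausdorff distance, and B\"or\"oczky, Machado and Ramos \cite{BMR} recently obtained $1/m$. These works rely on stability in the Brunn--Minkowski inequality, which plays no role here.

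For the quadratic transport cost, Delalande and M\'erigot \cite{DM} proved a $W_1^{1/2}$ estimate for potentials in $L^2$, extended to Riemannian manifolds in \cite{KLM}. Sharp estimates in terms of $W_2$ appeared very recently, for a uniform source on a convex set in \cite{OA} and for log-concave sources in \cite{LM}. They suggested part (i) of Theorem \ref{main}. They do not apply to our problem, whose cost is $-\log\langle n,x\rangle$ and whose source has no convex domain. The notion of convex type takes the place of log-concavity.

The proofs have two ingredients. The first is a quantitative form of Aleksandrov's comparison argument. It can be viewed as a version of the variance inequality of \cite{DM} that can be localised to level sets and to their connected components. The second is a Bochner inequality for the linearised problem. It comes from centro-affine geometry, whose use in Minkowski type problems was developed by Milman \cite{Mi}, and from the infinitesimal form of convexity along generalised geodesics \cite{AGS}.

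Section 2 collects notation and standard facts. Section 3 is devoted to the comparison argument and to Theorem \ref{main2}. In Section 4 we linearise the problem and prove the estimates of Theorem \ref{main}. The examples showing optimality are in Section 5, and an a priori bound is proved in the appendix.

\section{Preliminaries}

We denote by $d$ the spherical distance and by $B(n,r)$ the open spherical balls. The symbols $\nabla$, $\dv$ and $\Delta$ refer to the sphere, and $D$ to $\R^{m+1}$. The letters $c$ and $C$ stand for positive constants with the dependence allowed in the statement under consideration.

If $h_K$ is differentiable at $n$, the boundary point of $K$ with normal $n$ is
\begin{equation}\label{eq-X}
X_K(n)=h_K(n)\big(n+\nabla\log h_K(n)\big),
\end{equation}
and $T_K=X_K/|X_K|$. If $\rho_K$ is differentiable at $x$, there is a unique normal $n$ at $\rho_K(x)x$, and
\begin{equation}\label{eq-rho}
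\nabla\log\rho_K(x)=x-\frac{n}{\langle n,x\rangle}.
\end{equation}
In both formulas the gradient has norm $\tan d(n,x)$, where $(n,x)\in\Gamma_K$. Hence $\log h_K$ and $\log\rho_K$ are $\Lambda$-Lipschitz when $K\in\K_\Lambda$. Conversely, $K\in\K_\Lambda$ as soon as $1+|\nabla\log h_K|^2\leq\Lambda^2$ almost everywhere. Indeed, the face of $K$ with normal $n$ is the convex hull of the limits of $X_K(n')$ as $n'\to n$.

Given $K,L\in\K_\Lambda$, we set throughout
\[
f=\log\frac{h_L}{h_K},\qquad g=\log\frac{\rho_L}{\rho_K},\qquad b=f-g\circ T_K .
\]
The functions $f$ and $g$ are $2\Lambda$-Lipschitz. Dilating $L$ adds the same constant to both and leaves $b$ unchanged. The inequality $\rho_K(x)\langle n,x\rangle\leq h_K(n)$ always holds, with equality exactly on $\Gamma_K$, and likewise for $L$. Therefore
\begin{equation}\label{eq-order}
g(x)\leq f(n)\ \text{ on }\Gamma_K,\qquad g(x)\geq f(n)\ \text{ on }\Gamma_L .
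\end{equation}
In particular $b\geq0$.

Two probability measures are said to be \emph{$(\ep,\delta)$-close} if they are the laws of random points $x,x'$ with $\Prob(d(x,x')>\delta)\leq\ep$. By Strassen's theorem \cite{St}, $d_P\leq\ep$ is equivalent to $(\ep,\ep)$-closeness.

We need two classical inequalities. The first is the Sobolev--Poincar\'e inequality. The second is the trace inequality of Meyers and Ziemer \cite{MZ}, combined with the first and with a $W^{1,1}$ extension from $\Omega$ to $\S$.

\begin{lemma}\label{lem-trace}
Let $\Omega$ be as in Theorem \ref{main2}, and let $u$ be a Lipschitz function having $0$ as a median for $\sigma|_\Omega$. Then
\begin{equation}\label{eq-sob}
\|u\|_{L^{m'}(\Omega)}\leq C\int_\Omega|\nabla u|\,d\sigma .
\end{equation}
Moreover, if $k\geq0$ satisfies $\int_{B(n,r)}k\,d\sigma\leq a\,r^{m-1}$ for all $n$ and $r$, then
\begin{equation}\label{eq-trace}
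\int_\Omega|u|\,k\,d\sigma\leq Ca\int_\Omega|\nabla u|\,d\sigma .
\end{equation}
\end{lemma}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem-apriori}
Assume that the density of $\lambda$ is bounded between positive constants on $\S$. For every $\Lambda$ there are $\eta>0$ and $\Lambda'\geq\Lambda$ with the following property. If $K\in\K_\Lambda$ and $\mu$ is a probability measure with $W_1(\mu,\mu_K)\leq\eta$, then $\mu=\mu_L$ for some convex body $L$, and every such $L$ belongs to $\K_{\Lambda'}$.
\end{lemma}

\section{A quantitative comparison principle}

In this section $\Omega$ and $\lambda$ are as in Theorem \ref{main2}. Aleksandrov's uniqueness proof compares $\mu_K$ and $\mu_L$ on the sets $\{g>t\}$, by means of \eqref{eq-order}. To make it quantitative we need a lower bound on the gap $b$.

\begin{lemma}\label{lem-key}
Let $K,L\in\K_\Lambda$. Let $F\geq0$ be a Lipschitz function on $\S$ which vanishes on at least half of $\Omega$ and satisfies $|\nabla F|\leq|\nabla f|$ almost everywhere. Then
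\[
\int_\Omega|\nabla(F^2)|\,d\sigma\leq C\int_{\Omega\cap\{\nabla F\neq0\}}\min(b,F)\,d\sigma .
\]
\end{lemma}

\begin{proof}
Dilate $L$ so that $\min_{\S}h_L=1$; then $h_L$ and $\nabla h_L$ are bounded by $C$. The distribution $\mm=\Delta h_L+mh_L$ is a nonnegative measure on $\S$, since the Euclidean Laplacian of $h_L$ is $r^{m-1}dr\otimes\mm$ in polar coordinates. Integrating it against a cutoff function gives
\begin{equation}\label{eq-growth}
\mm(B(n,r))\leq Cr^{m-1}.
\end{equation}

Let $n$ be a point where $h_K$ and $h_L$ are differentiable and $\nabla f(n)\neq0$, and let $0<r\leq1/(8\Lambda)$. The function $\tilde h=h_L-\langle X_L(n),\cdot\rangle$ is convex and nonnegative on $\R^{m+1}$, and vanishes at $n$. As it is subharmonic, its maximum on the Euclidean ball of centre $n$ and radius $r$ is at most $C$ times its average on the concentric sphere of radius $2r$. By convexity, on that sphere $\tilde h$ is at most $2r$ times its radial derivative. The divergence theorem then yields
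\begin{equation}\label{eq-rem}
\max_{|\xi|\leq r}\tilde h(n+\xi)\leq Cr^{2-m}\,\mm(B(n,4r)).
\end{equation}

Put $q_K=\nabla\log h_K(n)$ and $q_L=\nabla\log h_L(n)$. The point
\[
e^{g(T_Kn)}X_K(n)=e^{-b(n)}h_L(n)(n+q_K)
\]
belongs to $L$. Taking its scalar product with $n+\xi$, where $\xi\perp n$, we get
\[
e^{-b(n)}\big(1+\langle q_K,\xi\rangle\big)\leq\frac{h_L(n+\xi)}{h_L(n)}\leq1+\langle q_L,\xi\rangle+\tilde h(n+\xi).
\]
Now $q_L-q_K=\nabla f(n)$. Choose $\xi=-r\nabla f(n)/|\nabla f(n)|$. Since $1+\langle q_K,\xi\rangle\leq2$ and $1-e^{-b}\leq b$, we obtain from \eqref{eq-rem}
\begin{equation}\label{eq-point}
2b(n)\geq r|\nabla f(n)|-Cr^{2-m}\,\mm(B(n,4r)).
\end{equation}

We use \eqref{eq-point} with the variable radius $r(n)=\theta F(n)$. The function $F$ is $2\Lambda$-Lipschitz and vanishes somewhere. So for $\theta\leq1/(16\pi\Lambda^2)$ the function $r$ is $1/8$-Lipschitz and bounded by $1/(8\Lambda)$. Define
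\[
k(n)=r(n)^{-m}\,\mm\big(B(n,4r(n))\big)
\]
where $r>0$, and $k=0$ elsewhere. We claim that
\[
\int_{B(n_0,s)}k\,d\sigma\leq Cs^{m-1}
\]
for all $n_0$ and $s$, with $C$ independent of $\theta$. Where $r\geq s$, we have $k\leq C/s$ by \eqref{eq-growth}. To treat the set where $r<s$, note that $d(n,z)<4r(n)$ implies $r(n)/2\leq r(z)\leq 2r(n)$. Hence, for fixed $z$, the integral of $r(n)^{-m}$ over all such $n$ is bounded by $C$. By Fubini's theorem this set contributes at most $C\mm(B(n_0,5s))$, and the claim follows.

Since $2F\geq r|\nabla f|$, inequality \eqref{eq-point} gives
\[
2\min(b,F)\geq\theta F|\nabla F|-C\theta^2F^2k\qquad\text{a.e. on }\{\nabla F\neq0\}.
\]
We integrate over $\Omega\cap\{\nabla F\neq0\}$ and apply \eqref{eq-trace} to $F^2$. The right-hand side is then at least $(\theta/2-C\theta^2)\int_\Omega|\nabla(F^2)|\,d\sigma$, and it remains to fix $\theta$ small enough.
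\end{proof}

\begin{prop}\label{prop-level}
Let $K,L,\lambda',\mu'$ be as in Theorem \ref{main2}. Assume that $\lambda,\lambda'$ are $(\ep,\delta)$-close, and that so are $\mu_K,\mu'$. Dilate $L$ so that $0$ is a median of $f$ for $\sigma|_\Omega$. Fix a sign $\pm$ and set $v(t)=\sigma(\Omega\cap\{\pm f>t\})$. Then, for $t\geq0$ and $s>0$, the function $F=\min\{(\pm f-t)_+,s\}$ satisfies
\[
\|F^2\|_{L^{m'}(\Omega)}\leq C\ep s+C\delta\,v(t-4\Lambda\delta).
\]
\end{prop}

\begin{proof}
The function $\Theta(z)=\pm\min\{(\pm z-t)_+,2s\}$ is nondecreasing and $1$-Lipschitz, with oscillation $2s$. We have $\int\Theta(f-b)\,d\lambda=\int\Theta(g)\,d\mu_K$ by definition of $b$, and $\int\Theta(f)\,d\lambda'\leq\int\Theta(g)\,d\mu'$ by \eqref{eq-order}. Thus
\begin{equation}\label{eq-compare}
\int\big(\Theta(f)-\Theta(f-b)\big)\,d\lambda\leq\int\Theta(f)\,d(\lambda-\lambda')+\int\Theta(g)\,d(\mu'-\mu_K).
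\end{equation}
The integrand on the left is nonnegative. On $\{0<F<s\}$ it equals $\min(b,F)$ for the sign $+$, and $\min(b,2s-F)\geq\min(b,F)$ for the sign $-$. By Lemma \ref{lem-key} and \eqref{eq-sob}, the left-hand side is at least $c\|F^2\|_{L^{m'}(\Omega)}$.

To bound the right-hand side, let $(n,n')$ and $(x,x')$ be the couplings of $(\lambda,\lambda')$ and $(\mu_K,\mu')$ given by the assumption, and set $\ell=2\Lambda\delta$. Pairs at distance greater than $\delta$ contribute at most $4s\ep$. For the other pairs, the increments of $\Theta(f)$ and $\Theta(g)$ are at most $\min(\ell,2s)$.

The increment of $\Theta(f)$ vanishes unless $\pm f(n)>t-\ell$. For the sign $+$, the increment of $\Theta(g)$ vanishes unless $g(x)>t-\ell$, and \eqref{eq-order} gives
\[
\mu_K(g>t-\ell)\leq\lambda(f>t-\ell).
\]
For the sign $-$, it vanishes unless $-g(x')>t-\ell$, and \eqref{eq-order} gives
\[
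\mu'(-g>t-\ell)\leq\lambda'(-f>t-\ell)\leq\lambda(-f>t-2\ell)+\ep .
\]
Since $\lambda\leq\Lambda\sigma|_\Omega$, the result follows.
\end{proof}

Taking $t=\delta=0$, we get a Lipschitz estimate in total variation.

\begin{cor}\label{cor-TV}
Assume that $\Omega=\S$, that $K,L\in\K_\Lambda$, and that $\mu_K,\mu_L$ are $(\ep,0)$-close. If $c_0$ is a median of $f$, then $\sigma(|f-c_0|>s)\leq(C\ep/s)^{m'}$ for all $s>0$.
\end{cor}

\begin{proof}[Proof of \eqref{eq-main2}]
In the setting of Proposition \ref{prop-level}, with $\delta\leq\pi$, we show that
\begin{equation}\label{eq-two}
M:=\sup_\Omega|f|\leq C\big(\ep^{1/m}+\delta^{1/2}\big).
\end{equation}
As $m\geq2$, this implies \eqref{eq-main2}.

Choose the sign so that $\sup_\Omega(\pm f)=M$. Since $f$ is Lipschitz and $\Omega$ is a Lipschitz domain, we have $v(3M/4)\geq cM^m$. Take $s=M$ and $t\leq M/2$ in the proposition. Then $\|F^2\|_{L^{m'}(\Omega)}\geq cM^{m+1}$. We may assume that $M^m\geq C_1\ep$ and $M^2\geq C_1\delta$, with $C_1$ large and $M>0$. The term $C\ep M$ is then absorbed by the left-hand side, so that
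\[
(t'-t)^2\,v(t')^{1/m'}\leq C\delta\,v(t-4\Lambda\delta)\qquad\text{for }0\leq t<t'\leq M/2 .
\]
In particular $\delta>0$.

We now run De Giorgi's iteration with $t_j=(1-2^{-j})M/2$, taking $t'=t_{j+1}$ and $t=(t_j+t_{j+1})/2$. As long as $4\Lambda\delta\leq2^{-j-3}M$, we get
\[
v(t_{j+1})^{1/m'}\leq C\,4^j\,\delta M^{-2}\,v(t_j).
\]
For $C_1$ large, induction shows that $v(t_j)\leq4^{-mj}$ up to and including the first $j$ with $4\Lambda\delta>2^{-j-3}M$. For that $j$,
\[
cM^m\leq v(t_j)\leq(C\delta/M)^{2m}.
\]
Thus $M\leq C\delta^{2/3}\leq C\delta^{1/2}$, which proves \eqref{eq-two}.
\end{proof}

For the distance $W_1$ we need test functions with a small Lipschitz constant. We obtain them by modifying $K$ on a single connected component of $\{f>t\}$.

\begin{lemma}\label{lem-comp}
Let $\Omega=\S$ and $K,L\in\K_\Lambda$, and assume that $0$ is a median of $f$. Let $t\geq0$, let $U$ be a connected component of $\{f>t\}$, and set $F=(f-t)\mathbf 1_U$. Then
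\[
\int|\nabla(F^2)|\,d\sigma\leq C\diam(U)\,W_1(\mu_K,\mu_L).
\]
\end{lemma}

\begin{proof}
The function $e^Fh_K$, extended by $1$-homogeneity, is continuous. Near a point of the cone over $U$ it equals $e^{-t}h_L$, and at any other point it is touched from below by $h_K$. It is therefore convex. So it is the support function of a convex body $L'\supset K$, and $L'\in\K_\Lambda$ by the criterion of Section 2. Set $G=\log(\rho_{L'}/\rho_K)\geq0$.

We have $G\circ T_L\geq F$ almost everywhere. This is clear outside $U$, and on $U$ it follows from \eqref{eq-order} because $T_L=T_{L'}$ there. Lemma \ref{lem-key}, applied to the pair $(K,L')$, gives
\[
c\int|\nabla(F^2)|\,d\sigma\leq\int(F-G\circ T_K)\,d\lambda\leq\int G\,d(\mu_L-\mu_K).
\]

It remains to show that $|\nabla G|\leq C\diam(U)$ almost everywhere on $\{G>0\}$. Let $x$ be a point of this set where $\rho_K$ and $\rho_{L'}$ are differentiable, and let $n$ and $n'$ be the corresponding normals to $K$ and $L'$. By \eqref{eq-order}, $F(n)\geq G(x)>0$, so $n\in U$. If $n'\notin\overline U$, then $h_{L'}=h_K$ near $n'$, and the two bodies have the same face with normal $n'$. This would give $\rho_{L'}(x)x\in K$, contrary to $G(x)>0$. Hence $n'\in\overline U$, and \eqref{eq-rho} yields $|\nabla G(x)|\leq C|n-n'|\leq C\diam(U)$.
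\end{proof}

\begin{proof}[Proof of \eqref{eq-main3}]
Normalise $f$ to have median $0$. Exchanging $K$ and $L$ if necessary, we may assume that $M=\max|f|=f(n_0)$ for some $n_0$. For $0\leq t<M$, let $U_t$ be the component of $\{f>t\}$ containing $n_0$.

Let $s>0$ with $t+s<M$. Since $U_{t+s}$ is connected, it contains points $n_0,\dots,n_{N-1}$ with $d(n_0,n_j)=js$, where $N\geq\max\{1,\diam(U_{t+s})/(2s)\}$. Let
\[
k=s^{-1}\sum_j\mathbf 1_{B(n_j,\,s/(4\Lambda))}.
\]
A ball of radius $r$ meets at most $C(1+r/s)$ of these balls. As $m\geq2$, the integral of $k$ over it is at most $Cr^{m-1}$. The function $F=(f-t)\mathbf 1_{U_t}$ is at least $s/2$ where $k>0$. By \eqref{eq-trace} and Lemma \ref{lem-comp},
\[
Ns^{m+1}\leq C_2\diam(U_t)\,w .
\]
Choose $s=(4C_2w)^{1/m}$. Then
\[
\max\{2s,\diam(U_{t+s})\}\leq\tfrac12\diam(U_t).
\]
Consequently $js<M$, with $j\geq1$, implies $2s\leq2^{-j}\pi$. Thus $M\leq Cs\log(2+1/s)$.
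\end{proof}

\section{Linearisation of the problem}

From now on $\lambda=\chi^{-(m+1)}\sigma$ is of convex type. We write
\[
q_0=\nabla\log\chi,\qquad A=\frac{\nabla^2\chi}{\chi}+I=\nabla q_0+q_0\otimes q_0+I,\qquad \dv_\lambda V=\dv V-(m+1)\langle q_0,V\rangle .
\]

\subsection{A Bochner inequality}

Let $K\in\K_\Lambda$ be smooth with positive curvature, and drop the index $K$. Set
\[
q=\nabla\log h,\qquad B=\frac{\nabla^2h}{h}+I=\nabla q+q\otimes q+I .
\]
The tensor $B$ is positive definite, $dX=hB$, and $T$ is a diffeomorphism. No bound on $B$ or $B^{-1}$ will be used.

Let $u\in C^3(\S)$. Put $G=u\circ T^{-1}$, extended by $0$-homogeneity, so that $u=G\circ X$. Set
\[
V=B^{-1}\nabla u,\qquad a=\langle q,V\rangle .
\]
Differentiating $u=G\circ X$ shows that $V$ is the component of $h\,DG(X)$ orthogonal to $n$. Since $\langle DG(X),X\rangle=0$, formula \eqref{eq-X} gives the other component:
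\begin{equation}\label{eq-DG}
h\,DG(X)=V-a\,n .
\end{equation}
As $|X|/h=(1+|q|^2)^{1/2}\leq\Lambda$, it follows that
\begin{equation}\label{eq-gradG}
|\nabla G|\circ T=|X|\,|DG(X)|\leq\Lambda^2|V| .
\end{equation}

\begin{prop}\label{prop-Bochner}
With $J=\dv_\lambda V$, we have
\[
(m+1)\int A(V,V)\,d\lambda\leq2\int J^2\,d\lambda+2\int B(V,V)\,d\lambda .
\]
\end{prop}

\begin{proof}
Differentiate \eqref{eq-DG} along a tangent vector $\xi$ and project onto $n^\perp$. We obtain
\[
R\xi:=\nabla_\xi V-\langle q,\xi\rangle V-a\,\xi=h^2HB\xi ,
\]
where $H$ is the restriction to $n^\perp$ of the symmetric form $D^2G(X)$. The endomorphism $HB$ is similar to $B^{1/2}HB^{1/2}$. So $R$ has real eigenvalues, and
\begin{equation}\label{eq-real}
\tr(R^2)\geq\frac1m(\tr R)^2 .
\end{equation}

Put $a_0=\langle q_0,V\rangle$ and $z=a-a_0$. Then $\dv V=J+(m+1)a_0$ and $\tr R=J-(m+1)z$. Moreover,
\[
\tr(R^2)=\tr\big((\nabla V)^2\big)+(m+3)a^2-2\langle q,\nabla_VV\rangle-2a\dv V ,
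\]
where $(\nabla V)^2$ is the square of the endomorphism $\xi\mapsto\nabla_\xi V$.

On the unit sphere,
\[
\dv_\lambda(\nabla_VV)=\langle\nabla J,V\rangle+\tr\big((\nabla V)^2\big)+(m-1)|V|^2+(m+1)\nabla q_0(V,V).
\]
Integrating this identity, we find
\[
\int\tr\big((\nabla V)^2\big)\,d\lambda=\int\Big(J^2+2|V|^2-(m+1)A(V,V)+(m+1)a_0^2\Big)d\lambda .
\]
Similarly, from $\langle q,\nabla_VV\rangle=\langle\nabla a,V\rangle-\nabla q(V,V)$ we get
\[
\int\langle q,\nabla_VV\rangle\,d\lambda=\int\Big(-aJ-B(V,V)+a^2+|V|^2\Big)d\lambda .
\]
Altogether,
\[
\int\tr(R^2)\,d\lambda=\int\Big(J^2-(m+1)A(V,V)+(m+1)z^2+2B(V,V)\Big)d\lambda .
\]
The proposition now follows from \eqref{eq-real} and the identity
\[
(m+1)z^2-\frac1m\big(J-(m+1)z\big)^2=J^2-\frac{m+1}{m}(J-z)^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor-V}
We have $\|\nabla G\|_{L^2(\mu_K)}\leq C\|J\|_{L^2(\lambda)}$, where $C$ depends only on $\lambda$ and $\Lambda$.
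\end{cor}

\begin{proof}
We may assume that $0$ is a median of $u$ for $\sigma$. Set
\[
\mathcal E=\int B(V,V)\,d\lambda=-\int uJ\,d\lambda,\qquad Y=\int|u|\,|\nabla u|\,d\sigma .
\]
By \eqref{eq-sob} applied to $u|u|$, we have $\int u^2\,d\sigma\leq CY$. Since $\tr B=\dv q+|q|^2+m$ and $|q|\leq\Lambda$, an integration by parts gives $\int u^2\tr B\,d\sigma\leq CY$. On the other hand $|\nabla u|^2\leq\tr B\cdot B(V,V)$. The Cauchy--Schwarz inequality thus gives $Y^2\leq CY\mathcal E$.

It follows that $\|u\|_{L^2(\lambda)}^2\leq C\mathcal E$, and hence that $\mathcal E\leq C\|J\|_{L^2(\lambda)}^2$. As $A\geq cI$, we conclude by Proposition \ref{prop-Bochner} and \eqref{eq-gradG}.
\end{proof}

\subsection{Proof of the estimates in Theorem \ref{main}}

Let $\eta$ and $\Lambda'$ be given by Lemma \ref{lem-apriori}. Since $D_\infty\leq2\pi\Lambda$ on $\K_\Lambda$, all three estimates are trivial unless the measures are close.

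\begin{proof}[Proof of (i)]
Assume that $w=W_2(\mu_K,\mu_L)\leq\eta/2$. Let $(\gamma_\tau)_{0\leq\tau\leq1}$ be a random geodesic of constant speed whose endpoints form an optimal coupling of $\mu_K$ and $\mu_L$. Let $\mathcal R$ be an independent random rotation with a smooth positive density, concentrated near the identity. Denote by $\mu_\tau$ the law of $\mathcal R\gamma_\tau$. It has a positive density which is smooth jointly in $\tau$ and in space, and $W_1(\mu_\tau,\mu_K)\leq\eta$. By the Cauchy--Schwarz inequality, for every $G\in C^1(\S)$,
\begin{equation}\label{eq-speed}
\Big|\frac{d}{d\tau}\int G\,d\mu_\tau\Big|\leq w\,\|\nabla G\|_{L^2(\mu_\tau)} .
\end{equation}

By Lemma \ref{lem-apriori}, $\mu_\tau=\mu_{K_\tau}$ with $K_\tau\in\K_{\Lambda'}$. By \eqref{eq-main2}, this body is unique once we require $\int\log h_\tau\,d\lambda=0$, where $h_\tau=h_{K_\tau}$. Its surface area measure has a density bounded between positive constants, equal to a smooth positive function of $(n,X)$. By Caffarelli's regularity theory \cite{Ca1,Ca2,Ca3}, $K_\tau$ is smooth with positive curvature.

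Let us check that $\tau\mapsto\log h_\tau$ is of class $C^1$ with values in $C^{2,1/2}(\S)$. The equation for $K_\tau$ states that the pull-back of $\mu_\tau$ by $T$ equals $\lambda$. A variation $\zeta$ of $\log h$ induces the variation
\begin{equation}\label{eq-varX}
\dot X=\zeta X+h\nabla\zeta=\zeta X+dX(B^{-1}\nabla\zeta).
\end{equation}
So the linearised operator at a solution is $\zeta\mapsto\dv_\lambda(B^{-1}\nabla\zeta)$. By Schauder theory it is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$, both spaces being restricted to functions of $\lambda$-mean zero. The implicit function theorem and uniqueness give the claim.

Fix $\tau$, and let $\zeta=\partial_\tau\log h_\tau$, which has mean zero. Solve $\dv_\lambda(B^{-1}\nabla u)=-\zeta$, and define $G$ and $V$ from $u$ and $K_\tau$ as above. Keeping $G$ fixed, we get from \eqref{eq-varX} and \eqref{eq-DG}
\[
\frac{d}{d\tau}\int G\,d\mu_\tau=\int\langle DG(X),\dot X\rangle\,d\lambda=\int\langle V,\nabla\zeta\rangle\,d\lambda=\int\zeta^2\,d\lambda .
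\]
By \eqref{eq-speed} and Corollary \ref{cor-V}, it follows that $\|\zeta\|_{L^2(\lambda)}\leq Cw$. Integrating in $\tau$ gives $D_2(K_0,K_1)\leq Cw$.

Finally, let $\mathcal R$ tend to the identity in law. Then $D_\infty(K_0,K)$ and $D_\infty(K_1,L)$ tend to $0$ by \eqref{eq-main2}, and (i) is proved.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $(x,x')$ be a coupling of $\mu_K$ and $\mu_L$, and let $\delta>0$. Set
\[
\omega_1=\E\big[d(x,x')^2\,\mathbf 1_{d(x,x')\leq\delta}\big]^{1/2},\qquad\omega_2=\Prob\big(d(x,x')>\delta\big).
\]
We claim that, for some $c_0\in\R$,
\begin{equation}\label{eq-split}
\sigma\big(|f-c_0|>s\big)\leq\big(C(\omega_1+\omega_2)/s\big)^{m'}\qquad\text{for all }s>0 .
\end{equation}
We may assume that $\omega_1\leq\eta$. Let $\nu$ be the law of the point equal to $x'$ if $d(x,x')\leq\delta$, and to $x$ otherwise. Then $W_2(\mu_K,\nu)\leq\omega_1$, so $\nu=\mu_N$ for some $N\in\K_{\Lambda'}$. Moreover, $\nu$ and $\mu_L$ are $(\omega_2,0)$-close. We apply (i) to $(K,N)$ and Corollary \ref{cor-TV} to $(N,L)$. Since $m'\leq2$, this proves \eqref{eq-split}.

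With $\ep=d_P(\mu_K,\mu_L)>0$, Strassen's coupling and $\delta=\ep$ give $\omega_1,\omega_2\leq\ep$. Thus
\begin{equation}\label{eq-weak}
\sigma\big(|f-c_0|>s\big)\leq(C\ep/s)^{m'} .
\end{equation}
Integrating in $s$ proves (ii) for $p<m'$. Next, let $M=\max|f-c_0|$. Since $f$ is Lipschitz, \eqref{eq-weak} at $s=M/2$ gives $cM^m\leq(\ep/M)^{m'}$, that is, $M\leq C\ep^{1/m}$. For $m'<p<\infty$, integrating \eqref{eq-weak} up to $M$ gives
\[
\|f-c_0\|_{L^p}^p\leq C\ep^{m'}M^{p-m'}\leq C\ep^{1+p/m}.
\]

For (iii), take an optimal coupling for $w=W_1(\mu_K,\mu_L)>0$ and $\delta=w^{1/3}$. Then $\omega_1\leq(\delta w)^{1/2}=w^{2/3}$ and $\omega_2\leq w/\delta=w^{2/3}$, and we integrate \eqref{eq-split}. When $\mu_K=\mu_L$, all the estimates follow from \eqref{eq-main2}.
\end{proof}

\section{Optimality of the exponents}

Let $e_0,\dots,e_m$ be an orthonormal basis of $\R^{m+1}$ and let $t>0$ be small. All the bodies below lie in a class $\K_\Lambda$ independent of $t$.

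\subsection{The exponents $1$ and $\frac1m+\frac1p$}

Let $K=[-1,1]^{m+1}$. If $\lambda=\sigma$ and $L$ is obtained by rotating $K$ through the angle $t$ in a coordinate plane, then $W_2$ and $d_P$ are at most $t$, while $D_1(K,L)\geq ct$. So the exponent $1$ cannot be increased.

Now let $L=\conv(K\cup\{(1+t)e_0\})$. At $e_0+z$, with $z\perp e_0$, we have
\[
h_K=1+\|z\|_1,\qquad h_L=1+\max(t,\|z\|_1).
\]
The maps $T_K$ and $T_L$ differ only on a set of measure $O(t^m)$, so $d_P(\mu_K,\mu_L)$ and $W_1(\mu_K,\mu_L)$ are $O(t^m)$. The function $f$ vanishes outside this set and is at least $t/4$ where $\|z\|_1\leq t/2$. Hence $D_p(K,L)\geq ct^{1+m/p}$, and the exponent $\frac1m+\frac1p$ is optimal. Choosing $e_0\in\Omega$, we get the last assertion of Theorem \ref{main2}.

\subsection{The exponent $2/3$}

Let $m\geq3$ and $\lambda=\sigma$. We shall move a vertex of curvature about $t^2$ by a distance about $t$, and show that this forces the whole body to move by $t^2$. We identify a vertex with its direction when we speak of its mass. Set
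\[
p_1^\pm=e_0\pm e_1+te_3,\qquad p_2^\pm=e_0\pm e_2-te_3,\qquad v=(1+3t)e_0+te_3,
\]
\[
P=\conv\{p_1^\pm,\,p_2^\pm,\,-e_0,\,\pm e_3,\dots,\pm e_m\},\qquad K=\conv(P\cup\{v\}).
\]
All the listed points are vertices of $K$. Their mutual distances are bounded below, and so are their masses, except for that of $v$. Let $S$ be the isometry that exchanges $e_1$ and $e_2$, reverses $e_3$, and fixes the other basis vectors. It preserves $P$ and exchanges $p_1^\pm$ with $p_2^\pm$. Put $K'=SK$ and $v'=Sv$.

We first compute the mass that $v$ takes from its neighbours. Write the normals at $v$, up to scale, as $e_0+t\zeta_1e_1+t\zeta_2e_2+z$ with $z=\sum_{j\geq3}z_je_j$. They are described by
\[
|\zeta_1|\leq3,\qquad|\zeta_2|\leq3+2z_3,\qquad\|z\|_\infty\leq1+3t+tz_3 .
\]
In particular $v$ has mass $O(t^2)$. For fixed $z$ with $\|z\|_\infty<1$ and $t$ small, such a vector is normal to $P$ at one of the $p_1^\pm$ if $|\zeta_2|\leq|\zeta_1|+2z_3$, and at one of the $p_2^\pm$ otherwise. In the $\zeta$-plane, the area of the first region minus that of the second is
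\[
24z_3+16\min(z_3,0)^2 .
\]
The density of $\sigma$ in these coordinates is asymptotic to a constant multiple of $t^2(1+|z|^2)^{-(m+1)/2}$. This is even in $z_3$, so the linear term integrates to zero. Since the two pairs of vertices have the same mass in $P$, we conclude that
\begin{equation}\label{eq-imbalance}
\mu_{K'}(\{p_1^\pm\})-\mu_K(\{p_1^\pm\})=\mu_K(\{p_2^\pm\})-\mu_K(\{p_1^\pm\})\geq ct^2 .
\end{equation}

Let $\mu$ be obtained from $\mu_K$ by moving the atom at $v$ to $v'$. Then $W_1(\mu,\mu_K)\leq Ct^3$, and $\mu=\mu_L$ for some $L\in\K_{\Lambda'}$ by Lemma \ref{lem-apriori}. As $\mu$ is carried by the directions of the vertices $y$ of $K'$, we can write
\[
L=\conv\{e^{a_y}y\},\qquad e^{a_y}y\in\partial L .
\]
Let $\kappa$ be the oscillation of $a_y$ over the vertices $y\neq v'$. Since $\mu_L$ and $\mu_{K'}$ have the same weak limit, \eqref{eq-main2} shows that $\kappa\to0$ as $t\to0$.

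The number $a_{v'}$ lies between the minimum and the maximum of the other $a_y$. Otherwise the normal cone at $v'$ would strictly grow or strictly shrink in passing from $K'$ to $L$, whereas its mass is unchanged. Thus all the $a_y$ are within $\kappa$ of each other. A unit normal can therefore pass from a vertex $y$ of $K'$ to a different vertex $e^{a_{y'}}y'$ of $L$ only if $|\langle n,y-y'\rangle|\leq C\kappa$. Such normals form a set of measure $O(\kappa)$. Since $\mu_L(\{p_1^\pm\})=\mu_K(\{p_1^\pm\})$, inequality \eqref{eq-imbalance} gives $\kappa\geq ct^2$.

For each $y\neq v'$, we have $\log(h_L/h_{K'})=a_y$ on a set whose measure is bounded below. Hence $D_1(K',L)\geq c\kappa\geq ct^2$. Finally, $h_K$ and $h_{K'}$ differ from $h_P$ by $O(t)$, on sets of measure $O(t^2)$, so $D_1(K,K')\leq Ct^3$. We have thus found bodies with
\[
D_1(K,L)\geq ct^2\qquad\text{and}\qquad W_1(\mu_K,\mu_L)\leq Ct^3 .
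\]
This completes the proof of Theorem \ref{main}.

\section*{Appendix}

We prove Lemma \ref{lem-apriori}. Write $\omega_r$ for the open $r$-neighbourhood of a set $\omega\subset\S$. We use the following existence theorem \cite[Theorem 1.7]{Be16}, \cite{BLYZZ}. If $\lambda$ is absolutely continuous, and if a probability measure $\mu$ satisfies $\mu(\omega)<\lambda(\omega_{\pi/2})$ for every nonempty closed convex set $\omega\subsetneq\S$, then $\mu=\mu_L$ for some convex body $L$.

\begin{proof}[Proof of Lemma \ref{lem-apriori}]
Let $\alpha=\arcsin(1/\Lambda)$, so that $d(n,T_Kn)\leq\pi/2-\alpha$. Let $\omega$ be a nonempty closed subset of a closed hemisphere. Some point lies at distance exactly $\pi/2-\alpha/4$ from $\omega$. The ball of radius $\alpha/4$ around it is contained in $\omega_{\pi/2}\setminus\omega_{\pi/2-\alpha/2}$. Its $\lambda$-measure is at least $2c_1$, for a constant $c_1>0$ independent of $\omega$. Choose $\eta=c_1\alpha/4$. If $W_1(\mu,\mu_K)\leq\eta$, then
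\begin{equation}\label{eq-uniform}
\mu(\omega_{\alpha/4})\leq\mu_K(\omega_{\alpha/2})+c_1\leq\lambda(\omega_{\pi/2-\alpha/2})+c_1\leq\lambda(\omega_{\pi/2})-c_1 .
\end{equation}
So $\mu=\mu_L$ for some convex body $L$.

Suppose that no $\Lambda'$ works. Then there are bodies $L_j$ whose measures satisfy \eqref{eq-uniform}, with $\max\rho_{L_j}=1$ and $\min\rho_{L_j}\to0$. After extraction, they converge to a compact convex set $L_\infty\neq\{0\}$ which contains the origin, but not in its interior. Let $\omega$ be the closure of the set of directions of the nonzero points of $L_\infty$. It is nonempty and lies in a closed hemisphere.

If $n\in\omega_{\pi/2}$, then $h_{L_\infty}(n)>0$. The points of $L_j$ with normal $n$ can thus accumulate only at nonzero points of $L_\infty$. So for almost every such $n$ we have $T_{L_j}(n)\in\omega_{\alpha/4}$ when $j$ is large. By Fatou's lemma,
\[
\liminf_j\mu_{L_j}(\omega_{\alpha/4})\geq\lambda(\omega_{\pi/2}),
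\]
which contradicts \eqref{eq-uniform}.
\end{proof}

\end{document}
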